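\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\exboard}{%
\fill[black!12] (0,0)--(5,0)--(5,1)--(3,1)--(3,2)--(2,2)--(2,3)--(1,3)--(1,5)--(0,5)--cycle;
\fill[black!30] (6,6)--(1,6)--(1,5)--(3,5)--(3,4)--(4,4)--(4,3)--(5,3)--(5,1)--(6,1)--cycle;
\draw (0,0) grid (6,6);
\foreach \x/\y in {2/3,2/4,3/2,3/3,3/4,4/2,4/3} {\draw[fill=white] (\x,\y) circle (0.14);}}

\begin{document}
\title{Shape-Wilf Equivalence and Signed Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that shape-Wilf equivalent patterns can be exchanged at both ends of a pattern at once without changing the number of signed permutations that avoid it, even when the number of positive entries is fixed. For sets of patterns, this property characterizes shape-Wilf equivalence. The conjecture of Gao and H\"anni on $12345$ and $21354$ follows, together with its extension to every length. For monotone patterns we also give an explicit bijection and an exact enumeration.
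\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Two patterns are \emph{Wilf equivalent} if, for every $n$, they are avoided by equally many permutations in $S_n$. Almost all known nontrivial examples come from a stronger relation. A \emph{shape} is a Ferrers board justified to the left and to the bottom. A \emph{placement} in a shape is a set of dots in its cells, at most one in each row and column, and a \emph{transversal} has exactly one in each. A placement \emph{contains} a pattern if some occurrence has its whole bounding rectangle inside the shape. Two patterns, or sets of patterns, are \emph{shape-Wilf equivalent} if every shape has equally many transversals avoiding the one and the other.

Write $\iota_k=12\cdots k$ and $\delta_k=k\cdots21$. The sum $\pi\oplus\sigma$ places $\sigma$ northeast of $\pi$, and the skew sum $\pi\ominus\sigma$ places it southeast of $\pi$. Backelin, West and Xin \cite{BWX}, building on Babson and West \cite{BW}, proved that $\iota_k$ and $\delta_k$ are shape-Wilf equivalent. They also proved that shape-Wilf equivalence of $\alpha$ and $\alpha'$ passes to $\alpha\oplus\tau$ and $\alpha'\oplus\tau$; see \cite{BHKZ} for sets of patterns. Stankova and West \cite{SW} proved that $231$ and $312$ are shape-Wilf equivalent.

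Much less is known for signed permutations. Let $\ol\pi$ be the reverse complement of $\pi$, that is, its rotation by a half turn. Let $R_M$ be the set of \emph{centrosymmetric} permutations $w=\ol w$ of length $M$. Listing the values $w(-n),\ldots,w(-1),w(1),\ldots,w(n)$ identifies the group $B_n$ of signed permutations with $R_{2n}$, and avoidance always refers to this word of length $2n$. This is called global avoidance in \cite{LLT}, where the subject is surveyed. For $w\in R_M$, put
\[
j(w)=\#\{a\le M/2 : w(a)\le M/2\}.
\]
On $B_n$, this counts the positive indices with positive images. For a pattern or set of patterns $\Pi$, let $B_n(\Pi)$ be the set of $w\in B_n$ avoiding $\Pi$, and let $B_n^j(\Pi)$ be its subset with $j(w)=j$.

The elements of $B_n(2143)$ are the vexillary signed permutations studied by Anderson and Fulton \cite{AF}, who conjectured that $|B_n(2143)|=|B_n(1234)|$. Gao and H\"anni \cite{GH} proved the refinement $|B_n^j(2143)|=|B_n^j(1234)|$ using generating trees. They conjectured the same identity for $21354$ and $12345$, and asked whether $\delta_2\oplus\iota_{m-4}\oplus\delta_2$ and $\iota_m$ are Wilf equivalent in signed permutations for every $m$. We know of no later progress on either problem.

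Our main result determines exactly when such a two-sided exchange is valid. For a set $A$ of nonempty patterns and a set $T$ of possibly empty patterns, define
\[
A[T]=\{\alpha\oplus\tau\oplus\ol\beta : \alpha,\beta\in A,\ \tau\in T\}.
\]

\begin{theorem}\label{thm:main}
For sets $A,A'$ of nonempty patterns, the following are equivalent:
\begin{enumerate}
\item $A$ and $A'$ are shape-Wilf equivalent;
\item $|B_n^j(A[T])|=|B_n^j(A'[T])|$ for every set $T$ and all $j\le n$;
\item $|B_n(A[T])|=|B_n(A'[T])|$ for every finite set $T$ and all $n$.
\end{enumerate}
When they hold, so does the analogue of \textup{(2)} for $R_{2n+1}$.
\end{theorem}

The two shape-Wilf equivalences quoted above give the following.

\begin{corollary}\label{cor:main}
For every $k\ge1$, every possibly empty pattern $\tau$, and all $j\le n$,
\begin{align*}
|B_n^j(\iota_k\oplus\tau\oplus\iota_k)|&=|B_n^j(\delta_k\oplus\tau\oplus\delta_k)|,\\
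|B_n^j(231\oplus\tau\oplus312)|&=|B_n^j(312\oplus\tau\oplus231)|.
\end{align*}
\end{corollary}

Take $k=2$. The empty $\tau$ recovers \cite[Theorem 1.1]{GH}, the choice $\tau=1$ proves \cite[Conjecture 4.1]{GH}, and $\tau=\iota_{m-4}$ answers the question for all $m$. Summing over $j\equiv n\pmod2$ gives the same identities in the Weyl group of type $D_n$.

Call two patterns \emph{linked} if they are joined by a chain of steps of three kinds:
\begin{itemize}
\item a symmetry of the square;
\item an exchange of $\alpha\oplus\tau$ and $\alpha'\oplus\tau$, where $\{\alpha,\alpha'\}$ is $\{\iota_k,\delta_k\}$ or $\{231,312\}$;
\item Stankova's exchange of $1342$ and $2413$ \cite{Sta}.
\end{itemize}
These steps generate all Wilf equivalences between single patterns that are known to us. By the classification completed in \cite{SW}, they generate all Wilf equivalences in length at most $7$.

\begin{corollary}\label{cor:linked}
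If $\pi$ and $\pi'$ are centrosymmetric and linked, then $|B_n(\pi)|=|B_n(\pi')|$ for all $n$. In particular, this holds for any two Wilf equivalent centrosymmetric patterns of length at most $7$.
\end{corollary}

Centrosymmetry cannot be dropped here, since $|B_2(1234)|=7$ and $|B_2(1243)|=8$.

The proof in \cite{GH} is only partly bijective. For monotone patterns we construct one bijection that serves for every $\tau$.

\begin{theorem}\label{thm:bij}
For all $k,M\ge1$ there is an explicit bijection $\phi_k\colon R_M\to R_M$ that preserves $j$ and commutes with inversion, such that for every $\tau$, the permutation $w$ avoids $\iota_k\oplus\tau\oplus\iota_k$ if and only if $\phi_k(w)$ avoids $\delta_k\oplus\tau\oplus\delta_k$.
\end{theorem}

Thus the first identity of Corollary~\ref{cor:main} also holds for signed involutions. The one-sided result for ordinary involutions is due to Bousquet-M\'elou and Steingr\'imsson \cite{BMS}, and centrosymmetric involutions avoiding $2143$ were counted in \cite{GP}.

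Gao and H\"anni also asked for the enumeration of $B_n^j(2143)$ for fixed $j$. For $m\ge0$, let $I_m=I_{-m}=\sum_{s\ge0}t^{2s+m}/(s!(s+m)!)$. For partitions $\mu,\nu$ whose numbers of parts satisfy $\ell(\mu)+\ell(\nu)\le d$, let
\[
\langle\mu,\nu\rangle=(\mu_1,\mu_2,\ldots,0,\ldots,0,\ldots,-\nu_2,-\nu_1)\in\Z^d.
\]

\begin{theorem}\label{thm:count}
Let $d\ge1$, $k\geq1$ and $2k\le d+1$. For $\pi=\iota_{d+1}$ and for $\pi=\delta_k\oplus\iota_{d+1-2k}\oplus\delta_k$,
\begin{equation}\label{eq:det}
\sum_{n\ge j}|B_n^j(\pi)|\frac{t^{2n}}{n!^2}=\sum_{\mu\vdash j,\ \ell(\mu)\le d/2}\det\big(I_{\langle\mu,\mu\rangle_a-a+b}\big)_{1\le a,b\le d}.
\end{equation}
In particular,
\begin{equation}\label{eq:vex}
|B_n^j(2143)|=\frac{(j+1)^3}{(n+1)^2}\sum_{s=0}^{n-j}\frac1{s+j+1}\binom{2s+j}{s}\binom{n+1}{s}\binom{n+1}{s+j+1}.
\end{equation}
\end{theorem}

For $j=0$ these are Gessel's formulas \cite{Ges}. The totals $|B_n(\iota_{d+1})|$ were already known \cite{BR,Egge}.

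Our starting point is the method of \cite{BW,BWX}: find a shape that is determined by the dots outside it, and rearrange the dots inside it. In a signed permutation this runs into a difficulty. Any rearrangement must be repeated in the opposite corner, where it may destroy the occurrences that defined the shape. We use instead a shape that is determined by the dots \emph{inside} it and is disjoint from its rotation. The rearrangement must then preserve the places where a pattern of $A$ appears, and M\"obius inversion shows that shape-Wilf equivalence is enough for this.

Section~\ref{sec:shape} constructs this shape, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:linked}. Section~\ref{sec:mono} treats monotone patterns, and Section~\ref{sec:open} lists what remains open.

\section{Exchange shapes for centrosymmetric permutations}\label{sec:shape}

We draw $w\in R_M$ on the board $[0,M]^2$, with a dot in each cell $(a,w(a))$. Here the \emph{cell} $(a,b)$ is the square $[a-1,a]\times[b-1,b]$. The integer points of the board are its \emph{vertices}. Cells and vertices are each ordered coordinatewise, and $[v,v']$ is the rectangle spanned by vertices $v\le v'$. A bar denotes the half turn of the board. For a shape $L$, let $V(L)$ be the set of northeast vertices of its cells.

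For a set $P$ of dots, let $F_A(P)$ be the set of vertices $v$ such that the dots of $P$ in $[0,v]$ contain a pattern of $A$. This set is \emph{admissible}: it is closed upwards, and it misses the left and bottom sides of the board. A placement $P$ in $L$ avoids $A$ exactly when $F_A(P)\cap V(L)=\emptyset$.

\begin{definition}
Let $w\in R_M$ and $F=F_A(w)$. The \emph{zone} of $w$ is $Z_A(w)=F\cap\ol F$. The \emph{core} $K_A(w)$ is the set of dots of $w$ whose cells have all four vertices in the zone. We write $D_A(w)$ for the set of patterns $\tau$ such that $w$ contains a pattern of $A[\{\tau\}]$.
\end{definition}

Equivalently, a dot is in the core if both it and its rotation have their southwest vertices in $F$.

\begin{lemma}\label{lem:zone}
We have $\tau\in D_A(w)$ if and only if there are $v\le v'$ in $Z_A(w)$ such that the dots in $[v,v']$ contain $\tau$. All dots in such a rectangle belong to the core. Hence $D_A(w)$ is a function of the zone and the core, and this function does not depend on $A$.
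\end{lemma}
\begin{proof}
Since $w=\ol w$, a vertex lies in $\ol F$ exactly when some $\ol\beta$ with $\beta\in A$ occurs northeast of it. So $\tau\in D_A(w)$ exactly when $\tau$ occurs in a rectangle $[v,v']$ with $v\in F$ and $v'\in\ol F$. As $F$ is closed upwards and $\ol F$ downwards, every vertex of this rectangle is in the zone.
\end{proof}

We now define the region in which dots will be moved. Let $H$ be the set of cells $(a,b)$ with $a+b\le M$, that is, the cells strictly below the antidiagonal.

\begin{definition}
Let $F$ be admissible. A cell is \emph{open} if neither its northwest nor its southeast vertex is in $F$. The \emph{exchange shape} of $F$ is
\[
L(F)=\{c : c\text{ is open, and either }c\in H\text{ or }\ol c\text{ is not open}\}.
\]
\end{definition}

\begin{example}\label{ex}
Let $w=132546$ and $A=\{12\}$. The minimal vertices of $F_A(w)$ are $(2,3)$ and $(3,2)$, and the exchange shape has column heights $5,3,2,1,1$. The core is empty, so $w$ avoids $12345$. The permutation $321654$ with $A'=\{21\}$ has the same exchange shape, zone and core; see Figure~\ref{fig}.
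\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\exboard
\foreach \x/\y in {1/1,2/3,3/2,4/5,5/4,6/6} {\fill (\x-0.5,\y-0.5) circle (0.18);}
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=0.5]
\exboard
\foreach \x/\y in {1/3,2/2,3/1,4/6,5/5,6/4} {\fill (\x-0.5,\y-0.5) circle (0.18);}
\end{tikzpicture}
\caption{The permutations of Example~\ref{ex}. The exchange shape is light, its rotation is dark, and the zone is marked by circles.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:stop}
Let $F$ be admissible and let $L=L(F)$.
\begin{enumerate}
\item $L$ is a shape, $L\cap\ol L=\emptyset$, and no cell of $L$ has its southwest vertex in $F$.
\item If $F'$ is admissible and $F'\cap V(L)=F\cap V(L)$, then $L(F')=L$ and $F'\cap\ol{F'}=F\cap\ol F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O$ be the set of open cells and let $G=H\cup\{c:\ol c\notin O\}$. Both sets are closed downwards, so $L=O\cap G$ is a shape. If $c$ and $\ol c$ were both in $L$, both would be open and hence both in $H$, which is impossible. The southwest vertex of an open cell is not in $F$, because $F$ is closed upwards. This proves (1).

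For (2), define $O'$ and $G'$ from $F'$ in the same way. Let $L^+\supseteq L$ be the set of cells $c$ such that every cell $c'<c$ is in $L$. The northwest and southeast vertices of such a cell lie in $V(L)$ or on the left or bottom side of the board. Therefore
\begin{equation}\label{eq:plus}
O\cap L^+=O'\cap L^+.
\end{equation}

We claim that $O$ and $O'$ agree on the cells $c=(a,b)$ with $a+b\le M+1$, and we use induction on $a+b$. Suppose that $c$ is in one of the two sets. Then so is every $c'<c$, and by induction $c'\in O\cap H\subseteq L$. Thus $c\in L^+$, and \eqref{eq:plus} puts $c$ in both sets.

The claim applies to $\ol c$ whenever $c\notin H$, so $G'=G$. Now \eqref{eq:plus} gives $L\subseteq O'\cap G=L(F')$. A minimal cell of $L(F')\setminus L$ would lie in $L^+\cap O'\cap G\subseteq L$. Hence $L(F')=L$.

Finally, let $F_0\subseteq F$ be the upward closure of $F\cap V(L)$. We show that every $v\in F\cap\ol F$ lies in $F_0$. Let $c$ be the cell with northeast vertex $v$. If $c\in L$, we are done. Otherwise choose a minimal cell $e\le c$ outside $L$, so that $e\in L^+$.

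Suppose that $e$ is open. Since $e\notin L$, the cell $\ol e$ is open too. But the southwest vertex of $\ol e$ is at least $\ol v\in F$, a contradiction. So the northwest or southeast vertex of $e$ is in $F$. That vertex lies in $V(L)$ and is at most $v$, so $v\in F_0$.

Since $F\cap\ol F$ is invariant under rotation, we obtain $F\cap\ol F=F_0\cap\ol{F_0}$. The same formula holds for $F'$, with the same $F_0$.
\end{proof}

For the converse in Theorem~\ref{thm:main} we must keep track of which shapes are used. For $1\le N\le\infty$, say that $A$ and $A'$ \emph{agree below} $N$ if every shape with fewer than $N$ rows has equally many transversals avoiding $A$ and avoiding $A'$.

\begin{lemma}\label{lem:mob}
Suppose that $A$ and $A'$ agree below $N$. Fix a shape $L$, a set $\Phi\subseteq V(L)$, a set $X$ of $s<N$ columns, and a set $Y$ of $s$ rows. Among the placements $Q$ in $L$ that occupy exactly $X$ and $Y$, as many satisfy $F_A(Q)\cap V(L)=\Phi$ as satisfy $F_{A'}(Q)\cap V(L)=\Phi$.
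\end{lemma}
\begin{proof}
The cells of $L$ whose northeast vertices are not in $F_A(Q)$ form a shape $\nu_A(Q)$. We must show that $\nu_A$ and $\nu_{A'}$ are equidistributed. By M\"obius inversion, it suffices to show that for each shape $\mu\subseteq L$, the number of $Q$ with $\nu_A(Q)\supseteq\mu$ is the same for $A$ and $A'$. This condition says that the dots in $\mu$ avoid $A$ in $\mu$.

Fix the dots outside $\mu$. Keep only the columns of $X$ and the rows of $Y$ that they leave free, and close the gaps, so that $\mu$ becomes a shape $\mu'$ with fewer than $N$ rows. If one of the retained rows or columns misses $\mu'$, there is no way to complete $Q$. Otherwise the completions are the transversals of $\mu'$. Avoidance is unaffected, because the northeast cell of the bounding rectangle of an occurrence lies in a retained row and a retained column. So the two counts agree.
\end{proof}

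These lemmas combine into the statement that we will use.

\begin{proposition}\label{prop:exchange}
Suppose that $A$ and $A'$ agree below $N$. Fix an integer $j$, a set $Z$ of vertices, and a set $K$ of cells with $M-|K|<2N$. The number of $w\in R_M$ with $j(w)=j$, $Z_A(w)=Z$ and $K_A(w)=K$ does not change when $A$ is replaced by $A'$.
\end{proposition}
\begin{proof}
Define the \emph{$A$-frame} of $w$ to be $(L,\Phi,X,Y,P)$, where
\begin{itemize}
\item $L=L(F_A(w))$ and $\Phi=F_A(w)\cap V(L)$;
\item $X$ and $Y$ are the sets of columns and rows occupied by the dots in $L$;
\item $P$ is the set of dots outside $L\cup\ol L$.
\end{itemize}

We first check that the frame determines the zone, the core and $j(w)$, without reference to $A$. For the zone, this is Lemma~\ref{lem:stop}(2). By Lemma~\ref{lem:stop}(1), the core misses $L\cup\ol L$, so it is determined by the zone and $P$. This also gives $2|X|\le M-|K_A(w)|$.

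For $j(w)$, put $n=\lfloor M/2\rfloor$. The cell $c=(n+1,n+1)$ satisfies $\ol c\le c$, so it is not in $L$. Consequently $\ol L$ has no cell in the square $[0,n]^2$, and no cell of $L$ has both coordinates greater than $n$. Thus $j(w)$ is the number of dots of $P$ in this square, plus
\[
|X|-\#\{a\in X:a>n\}-\#\{b\in Y:b>n\}.
\]

Now take a frame with $|X|<N$ that occurs for $A$ or for $A'$. For any placement $Q$ in $L$ occupying $X$ and $Y$, the dots $Q\cup P\cup\ol Q$ form a permutation $w_Q\in R_M$. Moreover, $F_A(w_Q)$ and $F_A(Q)$ agree on $V(L)$. By Lemma~\ref{lem:stop}(2), the permutations with this $A$-frame are exactly the $w_Q$ with $F_A(Q)\cap V(L)=\Phi$, and the same holds for $A'$. By Lemma~\ref{lem:mob}, the two sets have the same size. Summing over the frames that give $j$, $Z$ and $K$ proves the proposition.
\end{proof}

\section{Completing the proof}\label{sec:proof}

Assume (1) of Theorem~\ref{thm:main}. A permutation $w$ avoids $A[T]$ exactly when $D_A(w)\cap T=\emptyset$, and by Lemma~\ref{lem:zone} this is a condition on its zone and core. Proposition~\ref{prop:exchange} with $N=\infty$ therefore gives (2), for both parities of $M$. Clearly (2) implies (3).

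For the remaining implication, we choose test patterns that recover the number of avoiding transversals of each shape. Fix $r\ge1$ and positive integers $a_1,\ldots,a_{r-1},b_1,\ldots,b_{r-1}$. Define
\[
p=p_1>\cdots>p_r=2,\qquad 1=q_1<\cdots<q_r=q
\]
by $p_i-p_{i+1}=a_i$ and $q_{i+1}-q_i=b_i$. Put $m=p+q$ and
\[
\tau_i=\iota_{p_i}\ominus\delta_{q_i},\qquad \theta_i=\tau_i\oplus\ol{\tau_i},\qquad \sigma=\iota_p\ominus\delta_q,\qquad\theta=\sigma\oplus\ol\sigma.
\]
The monotone pieces in these expressions are called \emph{blocks}. Call $w\in B_n$ \emph{good} for $A$ if $\theta_1,\ldots,\theta_r\in D_A(w)$ and every member of $D_A(w)$ is contained in $\theta$.

\begin{lemma}\label{lem:rigid}
If $w$ is good for $A$, then $|K_A(w)|\ge2m$. In the case of equality, the core has pattern $\theta$.
\end{lemma}
\begin{proof}
Take occurrences $E_1$ of $\theta_1$ and $E_r$ of $\theta_r$ as in Lemma~\ref{lem:zone}. Both lie in the core. Write $E_1=U\cup\{z^-,z^+\}$, where $U=U^-\cup U^+$ is the union of the two increasing blocks. Write $E_r=U'\cup W^-\cup W^+$, where $U'$ consists of the four dots of the increasing blocks and $W^\pm$ are the decreasing blocks. In each case, a minus sign refers to the first summand.

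The increasing sequence $U$ has $2p$ dots. It meets $E_r$ in at most four dots, with equality only if $U\cap E_r=U'$. Hence $|U\cup E_r|\ge2p+2q=2m$.

Suppose that the core has exactly $2m$ dots. Then it is the disjoint union of $U$, $W^-$ and $W^+$, and $U'\subseteq U$. Every dot of $W^+$ is northwest of some dot of $U$, whereas $z^-$ is not. So $z^-\in W^-$.

Let $y^-$ be the first dot of $W^-$. It is weakly above $z^-$, to the right of the first dot of $U'$, and southwest of the last dot of $U'$. It therefore lies in the bounding rectangle of $E_1$. Thus the pattern of $U\cup\{y^-\}$ is in $D_A(w)$, and so it occurs in $\theta$.

The only increasing subsequence of length $2p$ in $\theta$ is the union of its increasing blocks. The only dots of $\theta$ southeast of a dot of this subsequence are those of the first decreasing block. Hence $y^-$, and with it all of $W^-$, is southeast of all of $U^-$. The rotated argument shows that $W^+$ is northwest of all of $U^+$. Since $U^-$ is southwest of $U^+$ and $W^-$ is southwest of $W^+$, the core has pattern $\theta$.
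\end{proof}

Consider a permutation $w\in B_{N+m}$ together with a rotation-invariant set $K$ of its dots that has pattern $\theta$. The first summand $\sigma$ of $K$ lies in the lower left quadrant. Deleting the rows and columns of $K$ leaves some $u\in B_N$. The pair $(w,K)$ is equivalent to $u$ together with two shuffles: one of the columns of $\sigma$ with the first $N$ columns of $u$, and one of the rows of $\sigma$ with the first $N$ rows of $u$.

The last $p_i$ dots of the increasing block of $\sigma$ and the first $q_i$ dots of its decreasing block form a copy of $\tau_i$. Let $v_i$ be the southwest vertex of its bounding rectangle, and let $(x_i,y_i)$ be the vertex that $v_i$ becomes after the deletion. These coordinates depend only on the shuffles, and
\begin{equation}\label{eq:xy}
0\le x_1\le\cdots\le x_r\le N,\qquad N\ge y_1\ge\cdots\ge y_r\ge0.
\end{equation}

\begin{lemma}\label{lem:insert}
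The permutation $w$ is good for $A$ and has core $K$ if and only if $K_A(u)=\emptyset$ and $(x_i,y_i)\in F_A(u)$ for every $i$.
\end{lemma}
\begin{proof}
We begin with an observation, valid whenever $K\subseteq K_A(w)$. Given $v\in F_A(w)$, choose an occurrence of a pattern of $A$ in $[0,v]$ whose bounding rectangle has a minimal northeast vertex. It uses no core dot, since every core dot has another occurrence strictly southwest of it. So a vertex is in $F_A(w)$ exactly when its image under the deletion is in $F_A(u)$. In particular, $K_A(u)$ corresponds to $K_A(w)\setminus K$.

Suppose that $w$ is good with core $K$. Then $K$ contains an occurrence of $\theta_i$ lying northeast of a vertex of $F_A(w)$. Its summand $\tau_i$ is sum-indecomposable and contains $231$, while $\ol\sigma$ avoids $231$. So this summand lies in $\sigma$, with each block inside the corresponding block of $\sigma$. The southwest vertex of its bounding rectangle is then at most $v_i$. Hence $v_i\in F_A(w)$, and the observation gives both conditions on $u$.

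Conversely, suppose that these conditions hold. Then every $v_i$ is in $F_A(w)$. Each dot of $K$ is northeast of $v_1$ or of $v_r$, and $K=\ol K$, so $K\subseteq K_A(w)$. The observation now gives $K_A(w)=K$. The rectangle $[v_i,\ol{v_i}]$ contains $\theta_i$, so $w$ is good by Lemma~\ref{lem:zone}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Assume (3), and suppose that (1) fails. For a shape $\lambda$, let $\Delta(\lambda)$ be the number of its transversals avoiding $A$ minus the number avoiding $A'$. Choose $N$ minimal such that $\Delta(\lambda)\ne0$ for some $\lambda$ with $N$ rows and $N$ columns. Among these shapes, let $r$ be the least number of corners, a corner being a maximal cell. Then $A$ and $A'$ agree below $N$. We use the test patterns above with this $r$ and with arbitrary $a_i,b_i$.

By (3) and M\"obius inversion, $D_A$ and $D_{A'}$ are equidistributed on $B_{N+m}$. So equally many elements of $B_{N+m}$ are good for $A$ and for $A'$. By Proposition~\ref{prop:exchange}, the same is true of those whose cores have more than $2m$ dots. Subtracting, and applying Lemmas~\ref{lem:rigid} and~\ref{lem:insert}, we get
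\begin{equation}\label{eq:sum}
\sum_{x,y}\omega(x,y)\big(e_A(x,y)-e_{A'}(x,y)\big)=0.
\end{equation}
Here $x,y$ range over \eqref{eq:xy}, and $\omega(x,y)$ is the number of pairs of shuffles that give $x,y$. The number $e_A(x,y)$ counts the $u\in B_N$ with empty core such that every $(x_i,y_i)$ is in $F_A(u)$.

A vertex of $[0,N]^2$ is in $F_A(u)$ exactly when it is in $Z_A(u)$. By Proposition~\ref{prop:exchange} with $M=2N$, dropping the requirement that the core be empty therefore leaves $e_A-e_{A'}$ unchanged. After it is dropped, inclusion-exclusion turns $e_A(x,y)$ into
\[
\sum_{S\subseteq\{1,\ldots,r\}}(-1)^{|S|}\,\#\{u\in B_N:F_A(u)\cap V(\lambda_S)=\emptyset\},
\]
where $\lambda_S$ is the shape formed by the cells in the rectangles $[0,x_i]\times[0,y_i]$ with $i\in S$.

The shape $\lambda_S$ lies in the lower left quadrant, so it is disjoint from its rotation. Group the permutations $u$ by their dots outside $\lambda_S\cup\ol{\lambda_S}$ and by the rows and columns occupied inside $\lambda_S$. By Lemma~\ref{lem:mob}, each group with fewer than $N$ dots in $\lambda_S$ contributes equally for $A$ and $A'$. The remaining $u$ exist only if $\lambda_S$ has $N$ rows and $N$ columns, and then they contribute $\Delta(\lambda_S)$ to the difference. By the choice of $r$, this vanishes unless $S=\{1,\ldots,r\}$ and
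\[
0<x_1<\cdots<x_r=N,\qquad N=y_1>\cdots>y_r>0.
\]

For such $x,y$, put $g_i=x_{i+1}-x_i$ and $h_i=y_i-y_{i+1}$. Between the leftmost dots of our copies of $\tau_i$ and $\tau_{i+1}$, the shuffle mixes $a_i-1$ columns of $\sigma$ with $g_i$ columns of $u$. There is no other freedom, because $x_r=N$. The rows behave in the same way, because $y_1=N$. So \eqref{eq:sum} becomes
\[
\sum_\lambda\Delta(\lambda)\prod_{i=1}^{r-1}\binom{g_i+a_i-1}{g_i}\binom{h_i+b_i-1}{h_i}=0,
\]
where $\lambda$ ranges over the shapes with $N$ rows, $N$ columns and $r$ corners.

This holds for all positive integers $a_i,b_i$, so it is a polynomial identity. The displayed binomials have degrees $g_i$ in $a_i$ and $h_i$ in $b_i$, and these degrees determine $\lambda$. The products are therefore linearly independent. Hence every $\Delta(\lambda)$ in the sum is zero, contrary to the choice of $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linked}]
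Symmetries of the square preserve centrosymmetry and the numbers $|B_n(\pi)|$. The patterns linked to $2413$ are the symmetric images of $2413$ and $1342$. The only centrosymmetric ones are $2413$ and its reverse, so we may set this class aside.

An exchange with $\tau$ empty is a symmetry, and any other exchange joins two sum-decomposable patterns. So we may assume that each symmetry class met by the chain contains a sum-decomposable pattern.

Record a sum-decomposable pattern by the list of its sum-indecomposable summands, with two modifications. A first or last summand $\delta_k$ is replaced by $k$ summands $1$, and a first or last summand $231$ or $312$ is replaced by a symbol $*$. Exchanges with $\tau$ nonempty leave the list unchanged. Two sum-decomposable patterns in one symmetry class differ by inversion, reverse complement, or both, and these operations act on lists, fixing $*$.

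After applying symmetries, we may therefore assume that $\pi$ and $\pi'$ are sum-decomposable and have the same list. Read a pattern $\pi''$ from this list, taking an initial $*$ to be $231$ and a final $*$ to be $312$. As $\pi$ and $\pi'$ are centrosymmetric, Corollary~\ref{cor:main} gives $|B_n(\pi)|=|B_n(\pi'')|=|B_n(\pi')|$.
\end{proof}

\section{A bijection and an enumeration for monotone patterns}\label{sec:mono}

We use the following form of Fomin's growth diagram correspondence; see \cite[Section 2]{Kra}. Traverse the northeast border of a shape $L$ by east and south steps. Given a placement in $L$, label each border vertex $v$ by the Robinson--Schensted shape of the dots in $[0,v]$. This is a bijection from the placements in $L$ to the sequences of partitions that begin and end with $\emptyset$, gain at most one box at each east step, and lose at most one box at each south step. The label changes exactly at the steps belonging to occupied columns and rows. The first row and first column of the label at $v$ give the lengths of the longest increasing and decreasing subsequences in $[0,v]$. Transposing the shape and the placement reverses the sequence.

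Krattenthaler \cite{Kra} exchanges increasing and decreasing patterns by conjugating all the labels. We apply his map to the exchange shape.

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Given $w\in R_M$, let $F=F_{\{\iota_k\}}(w)$ and $L=L(F)$. Let $Q$ be the placement of $w$ in $L$. Conjugating its border labels gives a placement $Q'$ in the same rows and columns. Define $\phi_k(w)$ by replacing $Q$ with $Q'$ and $\ol Q$ with $\ol{Q'}$.

Put $F'=F_{\{\delta_k\}}(\phi_k(w))$. By construction, $F$ and $F'$ agree on the border of $L$. Any other vertex $v\in V(L)$ is the southwest vertex of a cell $c\in L$, so $v\notin F$. Choose a corner $e\ge c$ of $L$. Since $e$ is open, its northwest vertex is not in $F$. This vertex is on the border, so it is not in $F'$ either, and hence $v\notin F'$. Thus $F$ and $F'$ agree on $V(L)$.

By Lemma~\ref{lem:stop}, the $\{\delta_k\}$-frame of $\phi_k(w)$ equals the $\{\iota_k\}$-frame of $w$. Therefore the same construction, started from $\delta_k$, inverts $\phi_k$. The frame determines $j$, the zone and the core, so Lemma~\ref{lem:zone} gives the assertion about avoidance. Every step commutes with transposition of the board, so $\phi_k$ commutes with inversion.
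\end{proof}

For instance, $\phi_2(132546)=321654$, as in Figure~\ref{fig}.

For the enumeration, we encode signed permutations by walks on weakly decreasing integer vectors. Such walks are familiar from the rational representations of $GL_d$ \cite{Ste}, and the passage from walks to determinants is standard; compare \cite{Xin}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Corollary~\ref{cor:main}, it suffices to treat $\pi=\iota_{d+1}$. An element $w\in B_n$ is determined by its left half. This is an arbitrary placement in $[0,n]\times[0,2n]$ that occupies every column and exactly one of the rows $b$ and $2n+1-b$ for each $b$.

Apply the growth diagram correspondence to this rectangle and conjugate the labels, so that their numbers of parts measure increasing subsequences. Let $\mu^b$ be the label at $(n,b)$. Then $j(w)=|\mu^n|$. Splitting an increasing subsequence at the vertical midline and using centrosymmetry, we see that $w$ avoids $\iota_{d+1}$ exactly when
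\[
\ell(\mu^b)+\ell(\mu^{2n-b})\le d\qquad\text{for all }b.
\]

For such a $w$, list the labels along the top side, padded with zeros to length $d$. Continue with $\langle\mu^b,\mu^{2n-b}\rangle$ for $b=2n-1,\ldots,n$. At each of these last $n$ steps, either the first partition loses a box or the second gains one. We obtain a walk on the weakly decreasing vectors in $\Z^d$ that starts at $0$, adds a unit vector $n$ times, subtracts a unit vector $n$ times, and ends at $\langle\mu,\mu\rangle$ for some $\mu\vdash j(w)$. Every weakly decreasing vector is $\langle\mu,\nu\rangle$ for a unique pair $\mu,\nu$. So each such walk comes from exactly one $w$.

For $\kappa\in\Z^d$, let $\mathcal A_\kappa=\det(x_a^{\kappa_b+d-b})_{1\le a,b\le d}$, and let $\varepsilon_i$ be the $i$th unit vector. Then $\mathcal A_\kappa\sum_ix_i^{\pm1}=\sum_i\mathcal A_{\kappa\pm\varepsilon_i}$. If $\kappa$ is weakly decreasing, the terms for which $\kappa\pm\varepsilon_i$ is not weakly decreasing vanish. So the number of our walks ending at $\kappa$ is the coefficient of $\prod_ax_a^{\kappa_a+d-a}$ in $\mathcal A_0(\sum_ix_i)^n(\sum_ix_i^{-1})^n$.

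When the entries of $\kappa$ sum to zero, multiplying by $t^{2n}/n!^2$ and summing over $n$ gives the same coefficient in $\mathcal A_0\prod_i\exp(tx_i+t/x_i)$. Since $\exp(tx+t/x)=\sum_{m\in\Z}I_mx^m$, this coefficient is $\det(I_{\kappa_a-a+b})$. This proves \eqref{eq:det}.

For $d=3$, the only term has $\kappa=(j,0,-j)$, and
\[
\det\begin{pmatrix}I_j&I_{j+1}&I_{j+2}\\ I_1&I_0&I_1\\ I_{j+2}&I_{j+1}&I_j\end{pmatrix}
=(I_j-I_{j+2})(I_0I_j+I_0I_{j+2}-2I_1I_{j+1}).
\]
With the convention $1/(-1)!=0$, put
\[
c_s=\frac1{s!(s+j)!}-\frac1{(s-1)!(s+j+1)!}=\frac{j+1}{s!(s+j+1)!}.
\]
The first factor is $\sum_sc_st^{2s+j}$. For $a,b\ge0$, Vandermonde's identity gives
\[
[t^{2s+a+b}]\,I_aI_b=\frac{(2s+a+b)!}{s!(s+a)!(s+b)!(s+a+b)!},
\]
so the second factor is $\sum_s(2s+j)!\,c_s^2\,t^{2s+j}$. Therefore
\[
|B_n^j(1234)|=n!^2\sum_{s=0}^{n-j}(2s+j)!\,c_s^2\,c_{n-j-s},
\]
which is the right side of \eqref{eq:vex}.
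\end{proof}

\section{Open questions}\label{sec:open}

Our proof of the converse in Theorem~\ref{thm:main} uses sets $T$ with several members. We have not been able to reduce it to single patterns. If $\alpha\oplus\tau\oplus\ol\alpha$ and $\alpha'\oplus\tau\oplus\ol{\alpha'}$ are Wilf equivalent in signed permutations for every $\tau$, must $\alpha$ and $\alpha'$ be shape-Wilf equivalent?

Corollary~\ref{cor:linked} covers the Wilf equivalences that are known at present. Are any two Wilf equivalent centrosymmetric patterns also Wilf equivalent in signed permutations? In the opposite direction, a centrosymmetric pattern $\pi$ that is not a skew sum satisfies $|B_n^0(\pi)|=|S_n(\pi)|$, where $S_n(\pi)$ is the set of $\pi$-avoiding permutations in $S_n$. For such patterns, equivalence refined by $j$ therefore implies ordinary Wilf equivalence. Does the equality of the totals $|B_n(\pi)|$ already imply it?

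Finally, Lemma~\ref{lem:mob} rests on M\"obius inversion, so we have no explicit bijection for the second identity of Corollary~\ref{cor:main}. One would follow from a bijective proof of that lemma for $231$ and $312$.

\end{document}
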